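\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,natbib,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\title{Multiserver Queues Need Infinitely Many Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The mean wait in the $M/G/1$ queue is a function of the arrival rate and two moments of the job size. With $k\ge2$ servers, two moments are known to be too few. I show that every finite number is too few, even when a moment may be the expectation of an arbitrary function of any fixed number of independent job sizes. For any finite list of such moments, two distributions agree on the list and have different mean waits at every load outside a discrete set. The mean wait also cannot be obtained, near any input, by solving a smooth nondegenerate system of finitely many equations in such moments. Finally, I show that over any interval of loads the error of the best approximation based on $n$ single-job moments decays polynomially in $n$ and no faster.
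\end{abstract}

\section{Introduction}

How much must one know about the sizes of jobs to predict how long they wait? With one server and Poisson arrivals of rate $\lambda$, very little is needed. The Pollaczek--Khinchine formula gives the mean wait as
\[
\frac{\lambda\,\E[S^2]}{2(1-\lambda\,\E[S])},
\]
where $S$ is the size of a job. With several servers, no counterpart has been found, and the $M/G/k$ queue is one of the oldest unsolved models in the subject (see \citealp{kingman}).

\citet{ghdz} proved that the first two moments cannot determine the mean wait, and they studied the effect of higher moments. Their theorem leaves open whether a longer list would do. The list need not consist of powers of $S$. Other queues are solved using values of the Laplace transform, often at points defined by an equation that itself involves the distribution. Good approximations for $M/G/k$ use expectations involving $k$ independent jobs. An exact formula might combine all of these devices. This paper shows that no finite combination of them works.

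\textbf{Results.} I call $\E[\zeta(S_1,\dots,S_r)]$ a moment of order $r$, where the $S_i$ are independent job sizes and $\zeta$ is any locally bounded function. Theorem \ref{thm:main} states that, for $k\ge2$, the mean wait is not a function of finitely many moments of any orders. No regularity is asked of the function, and the failure occurs arbitrarily close to every distribution of bounded support. Thus the queue needs two moments when $k=1$ and infinitely many otherwise.

Theorem \ref{thm:roots} extends the conclusion to formulas in which the moments depend on auxiliary unknowns, such as the roots of a characteristic equation. Theorem \ref{thm:rate} is quantitative. For bounded job sizes, the number of moments of order one needed to predict the mean wait to within $\epsilon$, over an interval of loads, lies between two positive powers of $1/\epsilon$.

The obstruction comes from a simple event. One server works on a long job while another works through $r$ short jobs, and the two finish at almost the same time. This near tie leaves a singularity in the light-traffic expansion, located where the long job's size equals the sum of the $r$ short sizes. A singularity of this kind involves $r+1$ jobs at once, and finitely many moments of order $r$ cannot reproduce it. Analyticity then carries the obstruction from light traffic to the rest of the stability region.

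\textbf{Related literature.} The closest work is \citet{ghdz}, who bound from below the range of mean waits that is compatible with two given moments. \citet{go} propose bounding the mean wait in terms of the first $n$ power moments and give evidence for conjectures about the extremal distributions. I do not study extremal distributions. To my knowledge, it has not previously been shown that every finite list of moments fails.

The first nonzero term of the mean wait in light traffic was conjectured by \citet{bch} and established for phase-type sizes by \citet{bs}. That term is enough to defeat moments of order one in light traffic, and I use it in this way for Theorem \ref{thm:rate}. However, it is itself a moment of order $k$. Theorems \ref{thm:main} and \ref{thm:roots} therefore require information about terms of every order. Light-traffic derivatives and analyticity for Poisson-driven systems are developed by \citet{rs}, \citet{zazanis} and \citet{baccelli}. Lemmas \ref{lem:analytic} and \ref{lem:taylor} are versions of their ideas, which I prove in the form needed here.

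The rank argument has two antecedents. \citet{feffer} shows that equilibrium bids in certain scoring auctions are not functions of finitely many moments of order one. His proof confines the derivative of such a function to a finite-dimensional space and then exhibits a triangular family of perturbations. Section \ref{sub:rank} gives a higher-degree form of that argument. The step from degree one to higher degree uses the fact that a short sum of products of forms has a large singular locus, which is standard in the study of the strength of polynomials \citep{ah}.

\section{Model}\label{sec:model}

\subsection{The Queue}

Jobs arrive in a Poisson process of rate $\lambda$. Their sizes are independent with distribution $G$, and they are served in order of arrival by $k$ servers of unit speed. Throughout, $G$ is a distribution on $(0,\infty)$ with bounded support. This restriction only strengthens the impossibility results. I call $\nu=\lambda G$ the \textbf{input} and $\frac1k\int s\,d\nu$ its \textbf{load}. An input is stable if its load is less than one.

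Following \citet{kw}, the state is the vector $w\in\R_+^k$ of times at which the servers will finish the work already assigned to them, measured from the present. The order of the coordinates is immaterial. After $t$ units of time without an arrival, the state is $w-t$, where each coordinate is truncated at zero. A job of size $s$ changes the state to $w\oplus s$, obtained by adding $s$ to a smallest coordinate. That job waits for a time
\[
V(w)=\min_i w_i .
\]
A stable input has a stationary law $\pi_\nu$. Since Poisson arrivals see time averages, the \textbf{mean wait} is
\[
W_k(\nu)=\int V\,d\pi_\nu .
\]
By Little's law, the results below apply equally to the mean queue length.

\subsection{Moments and Formulas}

\begin{definition}
A \textbf{moment of order $r$} is a functional
\[
M(G)=\int \zeta(s_1,\dots,s_r)\,G(ds_1)\cdots G(ds_r),
\]
where $\zeta:(0,\infty)^r\to\R$ is measurable and bounded on bounded sets. The same integral with $\nu$ in place of $G$ defines $M(\nu)=\lambda^rM(G)$.
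\end{definition}

Power moments, tail probabilities and values of the Laplace transform have order one. The expected minimum of $k$ job sizes has order $k$, as does
\begin{equation}\label{eq:J}
J(G)=\int_0^\infty\big(\E[(S-t)_+]\big)^k\,dt .
\end{equation}

Some classical solutions choose their moments adaptively. For instance, the bulk-service queue of \citet{bailey} is solved through finitely many roots of an equation involving the Laplace transform of $G$. The next definition covers such solutions.

\begin{definition}\label{def:root}
A \textbf{root formula} is a system of $d$ equations
\[
H(\theta,\nu):=F\big(\theta,M_1(\theta;\nu),\dots,M_n(\theta;\nu)\big)=0
\]
in unknowns $\theta\in\R^d$. Here $F$ is smooth, and each $M_i(\theta;\cdot)$ is a moment of fixed order whose kernel is smooth in $\theta$. Every $\theta$-derivative of the kernel is bounded on bounded sets of sizes, locally uniformly in $\theta$. The formula \textbf{computes the mean wait near $\nu_0$} if the following hold.
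\begin{enumerate}[(a)]
\item For some $\theta_0$, we have $H(\theta_0,\nu_0)=0$ and $\partial_\theta H(\theta_0,\nu_0)$ is invertible.
\item For some $B$ such that $\nu_0$ is carried by $(0,B]$, the solution given by the implicit function theorem satisfies $\theta_1(\nu)=W_k(\nu)$ for all inputs on $(0,B]$ that are close enough to $\nu_0$ in total variation.
\end{enumerate}
\end{definition}

The functions involved need only be defined near the point in (a). Complex roots are included by taking real and imaginary parts. Kernels may depend on $\lambda$, since $\lambda=\int d\nu$ can be made one of the unknowns.

\section{Impossibility}\label{sec:results}

The main result shows that the single-server case is the only one with a finite description.

\begin{theorem}\label{thm:main}
Let $k\ge2$, let $M_1,\dots,M_n$ be moments of any orders, and let $G_0$ be any job size distribution. Arbitrarily close to $G_0$ in total variation, there are distributions $G$ and $G'$ with the same mean $\mu$ such that $M_i(G)=M_i(G')$ for all $i$ and
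\[
W_k(\lambda G)\ne W_k(\lambda G')
\]
for all $\lambda\in(0,k/\mu)$ outside a set with no accumulation point in $[0,k/\mu)$.
\end{theorem}

\begin{theorem}\label{thm:roots}
If $k\ge2$, no root formula computes the mean wait near any stable input.
\end{theorem}

Section \ref{sub:light} expresses the light-traffic derivatives of $W_k$ through a recursion. Section \ref{sub:long} finds a singularity in those derivatives. Section \ref{sub:rank} shows that the singularity is incompatible with a finite list of moments. All proofs are in the appendices.

\subsection{Light Traffic}\label{sub:light}

Fix distributions $G_1,\dots,G_q$. Write $\nu_p=\sum_ip_iG_i$, and let $\mathcal D$ be the convex set of $p\in\R_+^q$ for which $\nu_p$ is stable. This set contains the origin, where the mean wait is zero.

\begin{lemma}\label{lem:analytic}
The map $p\mapsto W_k(\nu_p)$ extends holomorphically to a complex polydisc around each point of $\mathcal D$, including points with zero coordinates. The radius of the polydisc and a bound for the extension can be chosen to depend only on $k$, $q$, and upper bounds for the sizes, the arrival rate and the load, the last bound being less than one.
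\end{lemma}

To compute derivatives at the origin, define two operators on continuous symmetric functions of the state:
\[
A_sh(w)=h(w\oplus s)-h(w),\qquad Qh(w)=\int_0^\infty\big[h(w-t)-h(0)\big]\,dt .
\]
Let $A_\nu=\int A_s\,\nu(ds)$. For a finite list of sizes $S=(s_1,\dots,s_m)$, write $\sigma_S$ for their sum, $S\setminus i$ for the list with entry $i$ removed, and $S+x$ for the list with $x$ appended. Set
\begin{equation}\label{eq:rec}
g^k_\emptyset=V,\qquad \psi^k_S=Qg^k_S,\qquad g^k_S=\sum_{i\in S}A_{s_i}\psi^k_{S\setminus i}\quad(S\neq\emptyset),\qquad K^k_S=g^k_S(0).
\end{equation}
The superscript records the number of servers. Let $\partial_s$ denote differentiation with respect to the arrival rate of jobs of size $s$. For a finite combination of point masses $v=\sum_s c_s\delta_s$, let $\partial_v=\sum_sc_s\partial_s$.

\begin{lemma}\label{lem:taylor}
The Taylor series of $W_k(\nu_p)$ at $p=0$ is $\sum_{m\ge1}(A_{\nu_p}Q)^mV(0)$. In particular,
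\[
\partial_{s_1}\cdots\partial_{s_m}W_k(0)=K^k_S .
\]
\end{lemma}

\subsection{One Long Job and Many Short Ones}\label{sub:long}

A job that is longer than all the others combined acts like the temporary removal of a server. Its effect is therefore affine in its size.

\begin{lemma}\label{lem:long}
Let $k\ge2$. For every list $S$ there is a constant $b^k_S$ such that
\[
K^k_{S+x}=x\,\big(K^{k-1}_S-K^k_S\big)+b^k_S\qquad\text{for all }x\ge\sigma_S .
\]
\end{lemma}

For two servers, let
\[
R_S(x)=K^2_{S+x}-x\,\big(K^1_S-K^2_S\big)-b^2_S
\]
be the departure from this affine rule. It vanishes for $x\ge\sigma_S$. Once $x$ falls below $\sigma_S$, the short jobs can keep the second server busy for the whole duration of the long one. The next result shows that this changes the answer.

\begin{proposition}\label{prop:kink}
For every $r\ge1$ there is $\delta_r>0$ such that, for every list $S$ of $r$ sizes in $[1,2]$,
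\[
R_S(\sigma_S-\delta)>0\qquad\text{whenever }0<\delta\le\delta_r .
\]
\end{proposition}

For example, when $S=(s)$ and $x\le s$, the recursion gives $R_S(x)=(s-x)^3/6$. For general $r$ the terms of order $\delta^2$ cancel, and the proof shows that the term of order $\delta^3$ is positive.

\subsection{Triangular Perturbations and Finite Moments}\label{sub:rank}

Fix $r$ and $N$. A \textbf{test} consists of finite combinations of point masses
\[
v_1,\dots,v_N,\qquad e_1,\dots,e_N,\qquad u_1,\dots,u_{k-2}.
\]
Consider a family $\nu_p$ whose components include all the point masses in the test. For $z\in\C^N$, put $v(z)=\sum_jz_jv_j$ and
\begin{equation}\label{eq:forms}
T_j(p;z)=\partial_{e_j}\,\partial_{v(z)}^{\,r}\prod_{l=1}^{k-2}\big(1+\partial_{u_l}\big)\,W_k(\nu_p),\qquad j=1,\dots,N .
\end{equation}
These are $N$ forms of degree $r$ in $N$ variables. Call the test \textbf{nondegenerate at $p$} if their only common complex zero is $z=0$.

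\begin{proposition}\label{prop:test}
For all $k\ge2$ and $r,N\ge1$, there is a test that is nondegenerate at $p=0$. In any family containing its point masses, this test is nondegenerate on a dense open subset of the interior of $\mathcal D$.
\end{proposition}

The directions $u_l$ use Lemma \ref{lem:long} to remove all but two servers. The directions $v_j$ are short jobs of increasing size. The direction $e_j$ is a long job slightly smaller than $r$ copies of the $j$th short job. By Proposition \ref{prop:kink}, the form $T_j$ detects $r$ copies of that job but no combination that replaces some of them by smaller ones. The system is therefore triangular.

A finite list of moments forces the opposite conclusion.

\begin{lemma}\label{lem:rank}
Let $p^*$ be an interior point of $\mathcal D$. Suppose that, near $p^*$,
\[
W_k(\nu_p)=\Phi\big(P_1(p),\dots,P_C(p)\big)+O\big(|p-p^*|^{r+k}\big),
\]
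where $\Phi$ is smooth and each $P_i$ is a polynomial of degree at most $r$. If $N>2^{k-2}rC$, then every test is degenerate at $p^*$.
\end{lemma}

Along a family $\nu_p$, a moment of order at most $r$ is a polynomial of degree at most $r$. The number $C$ will depend only on the proposed formula, while $N$ can be taken as large as we like. Proposition \ref{prop:test} and Lemma \ref{lem:rank} then yield both theorems.

\section{Accuracy}\label{sec:rate}

A finite list of moments may still give a good approximation. To measure how good, fix $k\ge2$, a bound $B\ge2$, and an interval of arrival rates $I=[\lambda_1,\lambda_2]$ with $0<\lambda_1<\lambda_2<k$. Let $\mathcal G$ be the set of distributions on $(0,B]$ with mean one. For a list $M=(M_1,\dots,M_n)$, define
\[
\operatorname{Gap}(M)=\sup\big\{|W_k(\lambda G)-W_k(\lambda G')|:\ \lambda\in I,\ G,G'\in\mathcal G,\ M(G)=M(G')\big\}.
\]
The best prediction based on $\lambda$ and $M(G)$ has worst-case error $\operatorname{Gap}(M)/2$.

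\begin{theorem}\label{thm:rate}
There are constants $a,c,C>0$, depending only on $k$, $B$ and $I$, with the following properties.
\begin{enumerate}[(a)]
\item Every list of $n\ge1$ moments of order one has $\operatorname{Gap}(M)\ge c\,n^{-a}$.
\item The list of the first $n$ power moments has $\operatorname{Gap}(M)\le C/n$.
\end{enumerate}
\end{theorem}

Thus no choice of single-job moments achieves geometric convergence, and the ordinary ones achieve a polynomial rate.

\section{Discussion}

\textbf{Smooth distributions.} The point masses in a test are a convenience. The numbers $K^k_S$ are continuous in the sizes, and nondegeneracy is an open condition. Each point mass can therefore be replaced by a smooth density on a short interval. If $G_0$ has a smooth density, the distributions in Theorem \ref{thm:main} can be chosen to have smooth densities too.

\textbf{What remains open.} The pair in Theorem \ref{thm:main} may have equal mean waits at isolated loads. This does not affect formulas meant to hold over a range of loads. However, I have not excluded a formula that holds at one exceptional load only. I have also not determined the best exponent in Theorem \ref{thm:rate}.

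\textbf{Other kinds of solution.} The theorems concern descriptions that use finitely many moments. They do not rule out infinite series, or integral equations that use the whole Laplace transform, such as those studied by \citet{cohen} for two servers.

\appendix

\section{Proofs from Section \ref{sub:light}}

Write $Z(w)=\sum_iw_i$ for the total work, and call $\max w-\min w$ the \emph{spread} of $w$. The passage of time does not increase the spread. Adding a job of size $s$ leaves it at most the larger of its old value and $s$. Hence, if sizes are at most $B$, the states of spread at most $B$ form an invariant set. Let $\tau$ be the time needed to reach the empty state.

\begin{lemma}\label{lem:drift}
Fix $k$, $B$, $\bar\lambda$ and $\bar\rho<1$. There are $\alpha,\beta,C>0$ such that, for every input with sizes at most $B$, rate at most $\bar\lambda$ and load at most $\bar\rho$, and every initial state $w$ of spread at most $B$,
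\[
\sup_t\E\big[e^{\alpha Z(w_t)}\big]\le Ce^{\alpha Z(w)},\qquad \E\big[e^{\beta\tau}\big]\le Ce^{\alpha Z(w)} .
\]
\end{lemma}

\begin{proof}
Outside the set $\mathcal C=\{Z\le(k-1)B\}$ all servers are busy. There, the generator applied to $e^{\alpha Z}$ equals
\[
e^{\alpha Z}\Big(-k\alpha+\int(e^{\alpha s}-1)\,d\nu\Big)\le-k\alpha\big(1-\bar\rho e^{\alpha B}\big)e^{\alpha Z}=:-\kappa e^{\alpha Z},
\]
and $\kappa>0$ for small $\alpha$. On $\mathcal C$ the generator is bounded. This gives the first claim. It also shows that the hitting time $\tau_{\mathcal C}$ satisfies $\E[e^{\kappa\tau_{\mathcal C}}]\le e^{\alpha Z(w)}$.

On reaching $\mathcal C$, begin a trial. With probability at least $e^{-\bar\lambda kB}$, no job arrives in the next $kB$ units of time, and the system empties. Otherwise the trial fails. In that case $Z\le kB$ just after the first arrival, and the trial ends on the next return to $\mathcal C$. The durations of the trials have uniformly bounded exponential moments, and their failure probabilities are bounded away from one. By H\"older's inequality, for small $\beta$ the expectation of $e^{\beta\cdot\text{duration}}$ on the event of failure is uniformly less than one. Summing a geometric series gives the second claim.
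\end{proof}

In particular, the process regenerates at the empty state, and $\int e^{\alpha Z}d\pi_\nu\le C$.

\begin{proof}[Proof of Lemma \ref{lem:analytic}]
Label each job by the component $G_i$ from which it is drawn. Let $\E^i_p$ refer to the system started with a single job of class $i$. Let $Y=\int_0^\tau V(w_t)\,dt$. Since $V(w_t)\le\tau-t$, we have $Y\le\tau^2$. The renewal--reward theorem gives
\begin{equation}\label{eq:regen}
W_k(\nu_p)=\frac{\sum_ip_i\,\E^i_p[Y]}{1+\sum_ip_i\,\E^i_p[\tau]} .
\end{equation}

Fix $p^\circ\in\mathcal D$ and put $\bar p_j=p^\circ_j+\delta$ for all $j$, with $\delta$ small. Let $N_j$ count the class $j$ arrivals in $(0,\tau]$. For $X\in\{Y,\tau\}$ and $p\in\mathcal D$, the Poisson likelihood ratio gives
\[
\E^i_p[X]=\E^i_{\bar p}\Big[X\prod_j(p_j/\bar p_j)^{N_j}\,e^{(\bar p_j-p_j)\tau}\Big].
\]
For complex $p$ with $|p_j-p_j^\circ|<\delta$ for all $j$, we have $|p_j|\le\bar p_j$. The integrand is then bounded by $(\tau+\tau^2)e^{2q\delta\tau}$. By Lemma \ref{lem:drift}, this bound is integrable for small $\delta$, uniformly in the stated parameters.

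The numerator and denominator of \eqref{eq:regen} are therefore holomorphic and uniformly bounded on this polydisc. The denominator is at least one at $p^\circ$. By Cauchy's estimates, its modulus is at least $1/2$ on a smaller polydisc of uniform radius.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:taylor}]
Let $h$ be continuous with polynomial growth. Between arrivals, $Qh(w_t)$ has derivative $-[h(w_t)-h(0)]$. In the stationary process the expected change in $Qh(w_t)$ is zero, so
\[
\int h\,d\pi_\nu=h(0)+\int A_\nu Qh\,d\pi_\nu .
\]
Start with $h=V$, for which $V(0)=0$, and iterate. This gives
\[
W_k(\nu)=\sum_{j=1}^m(A_\nu Q)^jV(0)+\int(A_\nu Q)^{m+1}V\,d\pi_\nu .
\]
By induction, $|(A_\nu Q)^jV|\le C_j\lambda^j(1+Z)^{j+1}$. The last integral is thus $O(\lambda^{m+1})$, by Lemma \ref{lem:drift}. Together with Lemma \ref{lem:analytic}, this identifies the Taylor series.

The mixed derivative is the sum of $A_{s_{i_1}}Q\cdots A_{s_{i_m}}QV(0)$ over all orderings of the list. By \eqref{eq:rec}, this sum is $K^k_S$.
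\end{proof}

\section{Proofs from Section \ref{sub:long}}

\begin{proof}[Proof of Lemma \ref{lem:long}]
Write a state as $(w,y)$ with $w\in\R_+^{k-1}$. I first show, by induction on the length of $S$, that there is a constant $c_S$ such that whenever $y\ge\max w+\sigma_S$,
\begin{align}
g^k_S(w,y)&=g^{k-1}_S(w),\label{eq:g}\\
\psi^k_S(w,y)&=\psi^{k-1}_S(w)+y\big(K^{k-1}_S-K^k_S\big)+c_S.\label{eq:psi}
\end{align}

Equation \eqref{eq:g} is clear when $S$ is empty. Otherwise, $(w,y)\oplus s_i=(w\oplus s_i,y)$ and $y\ge\max(w\oplus s_i)+\sigma_{S\setminus i}$. So \eqref{eq:psi} for $S\setminus i$ applies at both $(w\oplus s_i,y)$ and $(w,y)$. Subtracting and summing over $i$ gives \eqref{eq:g} for $S$.

Next, the state $(w-t,y-t)$ satisfies the hypothesis of \eqref{eq:g} for $0\le t\le y-\sigma_S$. At the end of this interval, $w-t=0$. Splitting the integral that defines $\psi^k_S$ at that time gives
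\[
\psi^k_S(w,y)=\psi^{k-1}_S(w)+(y-\sigma_S)\big(K^{k-1}_S-K^k_S\big)+\psi^k_S(0,\sigma_S).
\]
This is \eqref{eq:psi}.

Now group the orderings of $S+x$ by the sublist $U$ of entries that precede $x$. This gives
\begin{equation}\label{eq:split}
K^k_{S+x}=\sum_{U\subseteq S}\Lambda_U\big(A_x\psi^k_{S\setminus U}\big),
\end{equation}
where $\Lambda_\emptyset(h)=h(0)$ and otherwise $\Lambda_U(h)$ is the sum of $A_{s_{i_1}}Q\cdots A_{s_{i_m}}Qh(0)$ over the orderings of $U$. For nonempty $U$, the linear functional $\Lambda_U$ has two properties.
\begin{enumerate}[(i)]
\item It annihilates constants, because $Q$ does.
\item It depends only on the values of $h$ at states of spread at most $\max_{i\in U}s_i$, because that set of states is invariant.
\end{enumerate}

Let $x\ge\sigma_S$, and let $w$ be a $k$-server state of spread at most $\sigma_U$. In $w\oplus x$, the coordinate $\min w+x$ exceeds each of the others by at least $\sigma_{S\setminus U}$. By \eqref{eq:psi}, the function $A_x\psi^k_{S\setminus U}(w)$ is then $x(K^{k-1}_{S\setminus U}-K^k_{S\setminus U})$ plus a function of $w$ alone. By (i) and (ii), only $U=\emptyset$ contributes to the slope in \eqref{eq:split}.
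\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:kink}]
Take $k=2$ and let all sizes lie in $[1,2]$. Constants implicit in $O(\cdot)$ depend only on $r$. For scalars $w,y\ge0$, define
\[
\Gamma_S(w,y)=\psi^2_S(w,y)-\psi^1_S(w)-y\big(K^1_S-K^2_S\big)-c_S .
\]
By \eqref{eq:psi}, this vanishes when $y\ge w+\sigma_S$. To study it just short of that boundary, put
\[
\gamma_S(w,\eta)=\Gamma_S(w,\,w+\sigma_S-\eta),\qquad0\le\eta\le\tfrac12 .
\]
For the empty list, $\psi^2_\emptyset(w,y)=\min(w,y)^2/2$ and $\psi^1_\emptyset(w)=w^2/2$. Hence
\begin{equation}\label{eq:base}
\gamma_\emptyset(w,\eta)=-w\eta+\eta^2/2\qquad(w\ge\eta).
\end{equation}
Below, $\gamma_\emptyset$ is evaluated only at $w\ge1/2$.

\emph{Step 1: a recursion.} Let $S$ be nonempty and $y=w+\sigma_S-\eta$. Then $y>w+\sigma_{S\setminus i}$ for every $i$. An arriving job is therefore added to $w$, and $\Gamma_{S\setminus i}(w,y)=0$. By \eqref{eq:rec},
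\[
g^2_S(w,y)=g^1_S(w)+\sum_{i\in S}\Gamma_{S\setminus i}(w+s_i,y).
\]
Differentiate $\Gamma_S$ along the path that the state follows between arrivals, using $\psi=Qg$. The last sum is the derivative of $\Gamma_S$ in the direction $(1,1)$ when $w>0$, and in the direction $(0,1)$ when $w=0$. Since $\Gamma_S(0,\sigma_S)=0$, integration gives
\begin{equation}\label{eq:gamma}
\gamma_S(w,\eta)=-\sum_{i\in S}\int_0^\eta\gamma_{S\setminus i}(s_i,t)\,dt+\sum_{i\in S}\int_0^w\gamma_{S\setminus i}(t+s_i,\eta)\,dt .
\end{equation}

\emph{Step 2: the sign.} Define
\[
\omega_\emptyset(w)=w,\qquad \omega_S(w)=\sum_{i\in S}\int_0^w\omega_{S\setminus i}(t+s_i)\,dt .
\]
By induction, $\omega_S(w)\ge w$ and $\omega_S'(w)\ge1$. Equations \eqref{eq:base} and \eqref{eq:gamma} give, again by induction,
\[
\gamma_S(w,\eta)=-\eta\,\omega_S(w)+O(\eta^2),
\]
uniformly for $w$ in bounded sets. Differentiating \eqref{eq:gamma} in $w$, or \eqref{eq:base} when $S$ is empty, then gives
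\begin{equation}\label{eq:slope}
\partial_w\gamma_S(w,\eta)=-\eta\,\omega'_S(w)+O(\eta^2)\le-\eta+O(\eta^2).
\end{equation}

\emph{Step 3: the remainder.} In \eqref{eq:split}, write $\psi^2_{S\setminus U}(w\oplus x)$ as $\psi^2_{S\setminus U}(\max w,\min w+x)$ and substitute the definition of $\Gamma$. The terms not involving $\Gamma$ are affine in $x$, and they make up the affine function in Lemma \ref{lem:long}. Therefore
\[
R_S(x)=\sum_{U\subseteq S}\Lambda_U(h_U),\qquad h_U(w)=\Gamma_{S\setminus U}(\max w,\ \min w+x).
\]
Let $x=\sigma_S-\delta$ with $0<\delta\le1/2$. There are three kinds of term.

If $U$ has at least two entries, the states that matter have spread at most $\sigma_U-1$. At those states $\min w+x\ge\max w+\sigma_{S\setminus U}$, so the term vanishes.

If $U$ is empty, \eqref{eq:gamma} shows that the term is
\[
\gamma_S(0,\delta)=-\sum_{i\in S}\int_0^\delta\gamma_{S\setminus i}(s_i,\eta)\,d\eta .
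\]

If $U=\{i\}$, then $h_U(0)=\Gamma_{S\setminus i}(0,x)=0$, and the term is
\[
\int_0^{s_i}\Gamma_{S\setminus i}(t,x)\,dt=\int_0^\delta\gamma_{S\setminus i}(s_i-\delta+\eta,\eta)\,d\eta .
\]
Here I used that the integrand on the left vanishes for $t\le s_i-\delta$.

Adding the terms and applying \eqref{eq:slope},
\begin{align*}
R_S(\sigma_S-\delta)&=\sum_{i\in S}\int_0^\delta\big[\gamma_{S\setminus i}(s_i-\delta+\eta,\eta)-\gamma_{S\setminus i}(s_i,\eta)\big]\,d\eta\\
&\ge r\int_0^\delta(\delta-\eta)\,\eta\,d\eta-O(\delta^4)=\frac{r\delta^3}{6}-O(\delta^4).
\end{align*}
This is positive for all sufficiently small $\delta$, uniformly in $S$.
\end{proof}

\section{Proofs from Section \ref{sub:rank} and of the Main Theorems}

I use two standard facts about forms of positive degree in $N$ complex variables. First, fewer than $N$ such forms always have a common nonzero zero. Second, $N$ forms of given degrees have a common nonzero zero if and only if their resultant vanishes, and the resultant is a polynomial in their coefficients \citep[Chapter 3]{clo}.

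\begin{proof}[Proof of Proposition \ref{prop:test}]
Let $h=\min(\delta_r,1/N)$ and $L=2r$. For $j=1,\dots,N$, put
\[
a_j=1+jh,\qquad x_j=ra_j-h/2,
\]
\[
v_j=\delta_{a_j},\qquad e_j=\delta_{x_j}-\delta_L-(x_j-L)(\delta_{L+1}-\delta_L).
\]
Each $e_j$ annihilates affine functions. For $l=1,\dots,k-2$, put $u_l=\delta_{L_l+1}-\delta_{L_l}$, where
\[
L_l=4r+1+\sum_{l'<l}(L_{l'}+1).
\]

Lemma \ref{lem:long} gives $K^m_S+K^m_{S+(L_l+1)}-K^m_{S+L_l}=K^{m-1}_S$ whenever $m\ge2$ and $\sigma_S\le L_l$. By Lemma \ref{lem:taylor}, this says that $1+\partial_{u_l}$ turns a derivative of $W_m$ at the origin into the same derivative of $W_{m-1}$, provided the sizes in that derivative sum to at most $L_l$. The choice of $L_l$ ensures this when the factors in \eqref{eq:forms} are removed in the order $l=k-2,\dots,1$. Hence
\[
T_j(0;z)=\partial_{e_j}\partial_{v(z)}^{\,r}W_2(0)=\sum_{j_1,\dots,j_r}z_{j_1}\cdots z_{j_r}\,R_{(a_{j_1},\dots,a_{j_r})}(x_j).
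\]
The second equality holds because $e_j$ removes the affine part of $K^2_{S+x}$, and $R_S(L)=R_S(L+1)=0$.

Let $z\ne0$, and let $j$ be the largest index with $z_j\ne0$. Consider a tuple of indices that are all at most $j$ but not all equal to $j$. Its sizes sum to at most $ra_j-h<x_j$, so it contributes zero. Thus
\[
T_j(0;z)=z_j^r\,R_{(a_j,\dots,a_j)}(ra_j-h/2),
\]
which is nonzero by Proposition \ref{prop:kink}. The test is nondegenerate at the origin.

By Lemma \ref{lem:analytic}, the resultant of the forms $T_j(p;\cdot)$ is analytic near every point of $\mathcal D$. It is nonzero at the origin, and hence at nearby interior points. The interior of $\mathcal D$ is connected, so the resultant is nonzero on a dense open subset of it.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rank}]
The forms \eqref{eq:forms} involve derivatives of order at most $r+k-1$, so the error term does not affect them at $p^*$. Consider the equations
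\begin{equation}\label{eq:kill}
\partial_{v(z)}^{\,a}\prod_{l\in E}\partial_{u_l}\,P_i(p^*)=0,\qquad 1\le a\le r,\quad E\subseteq\{1,\dots,k-2\},\quad 1\le i\le C .
\end{equation}
These are $2^{k-2}rC<N$ homogeneous equations of positive degree in $z$. They have a solution $z\ne0$.

Expand $T_j(p^*;z)$ by the chain rule. In each term, the directions of differentiation are divided into blocks, and each block is applied to some $P_i$. The block containing $e_j$ gives zero unless it has at most $r$ directions. In that case it contains at most $r-1$ of the $r$ copies of $v(z)$. Some other block then contains a copy of $v(z)$, and that block gives zero by \eqref{eq:kill}. Hence $T_j(p^*;z)=0$ for every $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $r$ bound the orders of the moments, and choose $N>2^{k-2}r(n+2)$. Take the test from Proposition \ref{prop:test}. Let $\nu_p$ be the family whose components are $G_0$ and the point masses of the test. Let $\mathcal U$ be a nonempty open subset of the interior of $\mathcal D$ on which the normalized input is as close to $G_0$ as required.

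Let $P(p)$ list the $n+2$ quantities
\[
\int d\nu_p,\qquad\int s\,d\nu_p,\qquad M_1(\nu_p),\dots,M_n(\nu_p).
\]
Each is a polynomial in $p$ of degree at most $r$. The Jacobian of $P$ has locally constant rank on a dense open set. So there is $p^*\in\mathcal U$ at which the test is nondegenerate and near which this rank is constant.

Suppose that $W_k(\nu_p)$ were constant on the level sets of $P$ in $\mathcal U$. By the constant rank theorem, it would equal $\Phi(P(p))$ near $p^*$ for a smooth $\Phi$. This contradicts Lemma \ref{lem:rank}.

There are therefore $p,p'\in\mathcal U$ with $P(p)=P(p')$ and different mean waits. The two inputs have the same rate. Their size distributions $G$ and $G'$ have the same mean $\mu$ and the same moments $M_i$. By Lemma \ref{lem:analytic}, the function
\[
\lambda\mapsto W_k(\lambda G)-W_k(\lambda G')
\]
is analytic near every point of $[0,k/\mu)$. It is not identically zero, so its zeros have no accumulation point in that interval.
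\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:roots}]
Suppose that a root formula computes the mean wait near $\nu_0=\lambda_0G_0$. Let $r$ bound the orders of its moments. Put
\[
m=r+k-1,\qquad C=n\binom{d+m}{m},
\]
and take the test from Proposition \ref{prop:test} with $N>2^{k-2}rC$. A change in the unit of time turns root formulas into root formulas with the same $d$, $n$ and $r$. I may therefore assume that the bound $B$ in Definition \ref{def:root} exceeds every size in the test.

Use the same family as in the previous proof. Choose an interior point $p^*$ at which the test is nondegenerate, with $\nu_{p^*}$ so close to $\nu_0$ that the formula is valid near $p^*$ and $\partial_\theta H$ is invertible at $\theta^*=\theta(\nu_{p^*})$. For multi-indices $|\alpha|\le m$, define
\[
P_{i,\alpha}(p)=\partial_\theta^\alpha M_i(\theta^*;\nu_p).
\]
These are $C$ polynomials of degree at most $r$. For $y\in\R^C$, let
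\[
\widehat H(\theta,y)=F\Big(\theta,\Big(\sum_{|\alpha|\le m}y_{i,\alpha}\frac{(\theta-\theta^*)^\alpha}{\alpha!}\Big)_{i\le n}\Big).
\]
At $(\theta^*,P(p^*))$, this map vanishes and has the same invertible $\theta$-Jacobian as $H$. The implicit function theorem gives a smooth local solution $\Theta(y)$ of $\widehat H=0$.

Since $\theta(\nu_p)-\theta^*=O(|p-p^*|)$, Taylor's theorem gives
\[
\widehat H\big(\theta(\nu_p),P(p)\big)=O\big(|p-p^*|^{m+1}\big).
\]
By invertibility of the Jacobian, $\theta(\nu_p)$ differs from $\Theta(P(p))$ by a quantity of the same order. In particular,
\[
W_k(\nu_p)=\Theta_1(P(p))+O\big(|p-p^*|^{r+k}\big).
\]
This contradicts Lemma \ref{lem:rank}.
\end{proof}

\section{Proofs from Section \ref{sec:rate}}

In this appendix, $c$ and $C$ denote positive constants that depend only on $k$, $B$ and $I$.

\begin{proof}[Proof of Theorem \ref{thm:rate}(a)]
\emph{Step 1: the first nonzero coefficient.} By induction on $j$, the function $(A_\nu Q)^jV$ vanishes at states with fewer than $k-j$ positive coordinates. So the terms of order less than $k$ in Lemma \ref{lem:taylor} vanish. In the term of order $k$, every subtracted quantity vanishes as well. What remains is an integral over the ordered arrival times of $k$ jobs. The coefficient of $\lambda^k$ in $W_k(\lambda G)$ is therefore
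\[
\frac1{k!}\int_{\R_+^k}\E\Big[\min_i\,(S_i-t_i)_+\Big]\,dt=\frac{J(G)}{k!},
\]
with $J$ as in \eqref{eq:J}.

\emph{Step 2: two distributions.} Let $N=4(n+2)$, and let $G_0\in\mathcal G$ be uniform on the points
\[
y_j=\frac12+\frac{j-1/2}{N},\qquad j=1,\dots,N .
\]
Consider the signed measures $v=\sum_{j\le N/2}c_j\delta_{y_j}$ with $|c_j|\le1/N$ whose mass, first moment and $n$ given moments all vanish. They form a nonempty polytope. At an extreme point, at least $N/2-(n+2)=N/4$ coefficients have modulus $1/N$. Fix such a $v$. Then $G_\pm=G_0\pm v$ belong to $\mathcal G$, and $M(G_\pm)=M(G_0)$.

Let $\varphi(t)=\int(s-t)_+\,dv$ and $\varphi_0(t)=\int(s-t)_+\,dG_0$. The function $\varphi$ vanishes for $t\ge1$, while $\varphi_0\ge1/8$ for $t\le1$. Also, $\varphi$ is piecewise linear, and its slope changes by $c_j$ at $y_j$. By scaling, the integral of $\varphi^2$ over the interval of length $1/N$ centered at $y_j$ is at least $c\,c_j^2N^{-3}$. These intervals are disjoint, so $\int\varphi^2\ge cN^{-4}$. The binomial theorem now gives
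\[
J(G_+)+J(G_-)-2J(G_0)\ge k(k-1)\int\varphi_0^{k-2}\varphi^2\,dt\ge cN^{-4}.
\]
Hence one of $G_\pm$, which I call $G$, satisfies $J(G)-J(G_0)\ge cn^{-4}$.

\emph{Step 3: from light traffic to $I$.} Let $D(\lambda)=W_k(\lambda G)-W_k(\lambda G_0)$. By Lemma \ref{lem:analytic}, $D$ is holomorphic and bounded by $C$ on a convex complex neighborhood $\Omega$ of $[0,\lambda_2]$ that does not depend on $n$ or $M$. On $I$ we have $|D|\le\operatorname{Gap}(M)$.

Fix a circle around zero whose closed disc lies in $\Omega\setminus I$. The harmonic measure of $I$ in $\Omega\setminus I$ is at least some $\kappa>0$ on this circle. The two-constants theorem \citep[Section 4.3]{ransford} says that $\log|D|$ is at most the average of its two boundary bounds, weighted by harmonic measure. Thus $|D|\le C\operatorname{Gap}(M)^\kappa$ on the circle. Cauchy's estimate for the coefficient of $\lambda^k$ yields
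\[
cn^{-4}\le C\operatorname{Gap}(M)^\kappa .
\]
This proves the claim with $a=4/\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}(b)]
Let $G,G'\in\mathcal G$ share their first $n$ power moments. By Jackson's theorem, every $1$-Lipschitz function on $[0,B]$ is within $C/n$ of a polynomial of degree at most $n$. By Kantorovich duality, there is then a coupling $(S,S')$ of $G$ and $G'$ with $\E|S-S'|\le C/n$.

Attach an independent copy of this pair to each arrival. For $\xi\in[0,1]$, run the queue from the empty state with sizes $(1-\xi)S+\xi S'$. All these queues have the same load and sizes at most $B$. Let $V_t(\xi)$ be the value of $V$ at time $t$.

With the coordinates of the state sorted, the passage of time is nonexpansive in the maximum norm. An arrival increases the distance between two states by at most the difference in its two sizes. So $V_t(\xi)$ is Lipschitz in $\xi$. For fixed $\xi$, almost surely neither $t$ nor any arrival time is the endpoint of an earlier busy period. The job that opens the current busy period then also finds the system empty for nearby values of $\xi$. Hence, almost everywhere,
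\[
|\partial_\xi V_t(\xi)|\le\sum|S_i-S_i'|,
\]
where the sum runs over the jobs that have arrived in the busy period containing $t$. The sum is empty if the system is idle.

A job arriving at time $t'<t$ is counted only if the system does not empty during $[t',t]$. Given the job's pair of sizes, Lemma \ref{lem:drift} bounds the probability of this event by $Ce^{-\beta(t-t')}$. Integrating over Poisson arrival times,
\[
\E|\partial_\xi V_t(\xi)|\le C\lambda\,\E|S-S'|\le C/n .
\]
Integrating over $\xi$ gives $|\E V_t(1)-\E V_t(0)|\le C/n$ for every $t$. Taking long-run time averages gives $|W_k(\lambda G)-W_k(\lambda G')|\le C/n$.
\end{proof}

\end{document}
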